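# Ulyanov inequalities for arbitrary measures of smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We measure smoothness by averaging the norms $\|\Delta_h^\beta f\|_p$ against an arbitrary measure in the step $h$, and we determine when one such average in $L_p$ controls another in $L_q$. For $0<p<q$ and $1<q<\infty$ this happens if and only if
$$\psi(\xi)\,N(\varphi(\xi))^{1/p-1/q}\le K\varphi(\xi)\quad\text{for all frequencies }\xi .$$
Here $\varphi$ and $\psi$ are explicit symbols of the two measures, and $N(\lambda)$ is the volume of $\{\varphi\le\lambda\}$. The best constant in the inequality is equivalent to the best $K$. No symmetry, density, scaling or doubling of the measures is assumed. We also characterize the embedding into $L_\infty$, which extends the Chung–Fuchs recurrence test to $p$-energies.

## Basic notation

Throughout, $G=\mathbb R^{d_1}\times\mathbb T^{d_2}\times\mathbb Z^{d_3}\times G_0$ with $G_0$ a finite abelian group, and $d=d_1+d_2$. The reader may think of $\mathbb R^d$ or $\mathbb T^d$. The distance from $h\in G$ to $0$ in the standard metric is $|h|$. The character corresponding to $\xi\in\widehat G$ is $e_\xi$. Haar measures are written $|E|$ and are normalized so that Plancherel's identity holds.

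We put $[\xi,h]=|\arg e_\xi(h)|\in[0,\pi]$. This quantity is even and subadditive in each variable, and $\frac2\pi[\xi,h]\le|e_\xi(h)-1|\le[\xi,h]$. For $n\in\mathbb N$,
$$[\xi,nh]=[n\xi,h]=n[\xi,h]\quad\text{if } n[\xi,h]\le\pi. \tag{0.1}$$
If $[\xi,h]>0$, there is $n\in\mathbb N$ with $\pi/2\le n[\xi,h]\le\pi$.

Let $\tau_hf=f(\cdot+h)$ and $\Delta_h^\beta=(I-\tau_h)^\beta$, $\beta>0$, defined by the binomial series. A *length* on a group is a continuous, even, subadditive function vanishing at $0$.

The constants in $\lesssim$, $\gtrsim$, $\asymp$ and the constants $c,C$ depend only on $d$ and the exponents. They never depend on the measures or on $G_0$. We agree that $0\cdot\infty=0$.

## 1. Introduction

### 1.1. Inequalities between different metrics

Let $p<q$ and $\theta=1/p-1/q$. Hardy and Littlewood [11] showed that passing from $L_p(\mathbb T)$ to $L_q(\mathbb T)$ costs $\theta$ derivatives, and Ulyanov [21] turned this into an inequality between moduli of smoothness. For $1<p<q<\infty$ its sharp form on $\mathbb T^d$, due to Simonov and Tikhonov [18] and Trebels [20], is
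$$\omega_\alpha(f,\delta)_q\lesssim\Big(\int_0^\delta\big(t^{-d\theta}\omega_{\alpha+d\theta}(f,t)_p\big)^q\frac{dt}t\Big)^{1/q}. \tag{1.1}$$
Kolyada [15] found another refinement, which at $p=1$ holds only for $d\ge2$. Kolomoitsev and Tikhonov [14] treated all $0<p<q\le\infty$ and found further effects of the dimension for $p\le1$. See [10] for abstract versions and [2] for the anisotropic theory.

In the classical theory the step $h$ runs over balls or coordinate axes. Nonlocal equations and long-range random walks lead to much more general distributions of steps. Embeddings are known for particular families, such as kernels with growth conditions [9], measures on the axes [4], and measures with moment conditions [16].

We consider the problem for arbitrary distributions of steps. For a $\sigma$-finite Borel measure $\nu$ on $G$ set
$$\Omega_\beta(f,\nu)_{p,u}=\big\|\,h\mapsto\|\Delta_h^\beta f\|_p\,\big\|_{L_u(\nu)} .$$
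The question is for which pairs of measures $\mu,\nu$ one has
$$\Omega_\alpha(f,\mu)_{q,r}\le C\,\Omega_\beta(f,\nu)_{p,u}\qquad\text{for all }f\in L_p(G). \tag{1.2}$$
The basic case is $u=p$, $r=q$.

**Theorem 1.1.** *Let $0<p<q$, $1<q<\infty$, $\theta=1/p-1/q$, and suppose that one of the following holds.*

1. *$p>1$, $1\le u\le q$, $\max(p,u)\le r\le\infty$, $\alpha>0$, $\beta\ge1/u$. Put $s=\beta$ and $\gamma=\alpha$.*
2. *$p\le1$, $u=p$, $1<r\le\infty$, $\alpha,\beta\in\mathbb N$. Put $s=\beta-1+\frac1p$ and $\gamma=\min(\alpha,\beta-1+\frac1q)$.*

*Let $\mu,\nu$ be $\sigma$-finite Borel measures on $G$ with $\min(1,|h|)^s\in L_u(\nu)$, and define*
$$\varphi(\xi)=\big\|[\xi,\cdot]^s\big\|_{L_u(\nu)},\qquad\psi(\xi)=\big\|[\xi,\cdot]^\gamma\big\|_{L_r(\mu)},\qquad N(\lambda)=|\{\varphi\le\lambda\}|.$$
*Then (1.2) holds if and only if, for some $K<\infty$,*
$$\psi(\xi)\,N(\varphi(\xi))^\theta\le K\varphi(\xi)\qquad\text{for all }\xi\in\widehat G. \tag{1.3}$$
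*The best constants in (1.2) and (1.3) are equivalent.*

On the torus, $N(\varphi(\xi))$ is the number of harmonics that are at least as smooth as $e_\xi$. The theorem says that this number, raised to the power $\theta$, is always the exact price of changing the metric.

For $p=u=2$, Plancherel's theorem expresses the right side of (1.2) through $\varphi$, and the use of sublevel sets is classical (cf. [12]). For other $p$ there is no such formula. Moreover, the sets $\{\varphi\le\lambda\}$ may be disconnected and arithmetic in nature, and $N$ need not be doubling. Since the constants do not depend on $G_0$, the theorem also applies uniformly to weighted Cayley graphs of finite abelian groups.

**Example 1.2.** Let $G=\mathbb T^d$, $p>1$, $u=q$, $\beta=\alpha+d\theta\ge1/q$, and $d\nu=|h|^{-d\theta q-d}dh$ on $\{|h|\le\delta\}$, $\delta<1$. For $\xi\neq0$ we have $\varphi(\xi)\asymp|\xi|^{d\theta}\min(1,\delta|\xi|)^\alpha$ and $N(\varphi(\xi))\asymp|\xi|^d$. So (1.3) reads $\psi(\xi)\lesssim\min(1,\delta|\xi|)^\alpha$. Taking $r=\infty$ and Lebesgue measure on $\{|z|\le\delta\}$ for $\mu$ gives (1.1).

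**Example 1.3.** Let $u=p$, $0<a<s$, and let $\nu$ be the image of $|t|^{-1-ap}dt$ on the curve $(t,t^2,\dots,t^d)\subset\mathbb R^d$. By homogeneity, $\varphi\asymp\varrho^a$ with $\varrho(\xi)=\sum_i|\xi_i|^{1/i}$. Hence smoothness along this one curve controls $\Omega_\alpha(f,\mu)_{q,r}$ exactly when $\psi\le K\varrho^{\,a-\theta d(d+1)/2}$ for some $K$.

### 1.2. The case $0<p\le1$

In case 2 the exponents $s$ and $\gamma$ are the orders of the moduli of smoothness, in $L_p$ and in $L_q$, of a spline of degree $\beta-1$. This change of exponents accounts for the special role of dimension one.

**Example 1.4.** Let $G=\mathbb R^d$, $\alpha=\beta\in\mathbb N$, $u=p$, $r=q$ and $s>d\theta$. For small $\varepsilon>0$ put $b=s-\varepsilon-d\theta$ and
$$d\nu=\varepsilon|h|^{-d-(s-\varepsilon)p}\,dh,\qquad d\mu=|z|^{-d-bq}\,dz .$$
Then $\varphi\asymp|\xi|^{s-\varepsilon}$ and $\psi\asymp(\gamma-b)^{-1/q}|\xi|^b$. The best constant in (1.2) therefore has order $1$ if $p>1$, and order $(\varepsilon+(d-1)\theta)^{-1/q}$ if $p\le1$. Thus for $p\le1$ it stays bounded as $\varepsilon\to0$ if and only if $d\ge2$.

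We do not treat $q\le1$, nor fractional orders or $u\ne p$ when $p\le1$. For $p\le1$, therefore, Theorem 1.1 does not contain the isotropic results of [14].

### 1.3. Embedding into $L_\infty$

**Theorem 1.5.** *Let $1<p<\infty$, $u=p$, $s=\beta\in\mathbb N$, and let $\nu,\varphi,N$ be as in Theorem 1.1. The best constant in $\|f\|_\infty\le C\,\Omega_\beta(f,\nu)_{p,p}$, $f\in L_p(G)$, is equivalent to*
$$\Big(\int_0^\infty\big(N(\lambda)^{1/p}/\lambda\big)^{p'}\frac{d\lambda}\lambda\Big)^{1/p'}.$$

A symmetric probability measure $\nu$ on $\mathbb Z^n$ is *$p$-hyperbolic* if $|f(0)|^p\le C_\nu\sum_{x,h}|f(x+h)-f(x)|^p\nu(h)$ for all finitely supported $f$. For $p=2$ this means that the random walk is transient. Taking $\beta=1$ in Theorem 1.5 gives the following test, which for $p=2$ is that of Chung and Fuchs [5].

**Corollary 1.6.** *For $1<p<\infty$, the measure $\nu$ is $p$-hyperbolic if and only if*
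$$\int_0^1\Big(\frac1t\Big|\Big\{\xi\in\mathbb T^n:\sum_h|e^{i(\xi,h)}-1|^p\nu(h)\le t\Big\}\Big|\Big)^{1/(p-1)}\frac{dt}t<\infty .$$

### 1.4. Main tool and organization of the paper

A function $g$ defines the length $h\mapsto\|\Delta_hg\|/\|g\|$. Our main tool, proved in Section 3, says that a length with few Lipschitz characters has large balls. It is a form of the duality between Bohr sets and large spectra in additive combinatorics; see [19] and, for sets of polynomial growth, [17].

Section 2 contains auxiliary results. In Section 4 we derive a Hardy–Littlewood–Nikol'skii inequality and prove sufficiency for $p>1$. The passage from such an inequality to an Ulyanov inequality follows the plan of [14], and the summation over scales is of Jawerth's type [13]. Section 5 proves sufficiency for $p\le1$ by working with level sets. Section 6 proves necessity, and Section 7 proves Theorem 1.5.

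## 2. Auxiliary results

### 2.1. Differences

**Lemma 2.1.** *Let $1\le a\le\infty$, and let $\|\cdot\|$ be a translation invariant norm on $L_a(G)$ dominated by a multiple of $\|\cdot\|_a$. Let $g\in L_a$ and $\alpha,\beta>0$.*

(i) *Suppose that $g=V$ or $g=V*f$, where $V\in L_1$ and $[\xi,h]\le\varepsilon$ whenever $\widehat V(\xi)\ne0$. Then $\|\Delta_h^\alpha g\|\lesssim\varepsilon^\alpha\|g\|$.*

(ii) *If $n\in\mathbb N$, $T\ge1$ and $\|\Delta_{nh}g\|\ge\|g\|/T$, then $\|g\|\lesssim T^{\beta+1}n^\beta\|\Delta_h^\beta g\|$.*

(iii) *$\|\Delta_h^\alpha g\|\lesssim\varepsilon^\alpha\|g\|+\varepsilon^{-\beta}\|\Delta_h^{\alpha+\beta}g\|$ for $0<\varepsilon\le1$.*

*Proof.* We may assume $0<\varepsilon\le1$. Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. A smooth dyadic piece of $(1-e^{it})^\lambda$ on $|t|\asymp\delta$ has norm $\lesssim\delta^\lambda$ in the algebra of absolutely convergent Fourier series on $[-\pi,\pi]$. Hence $(1-e^{it})^\alpha\chi(t/\varepsilon)$ and $(1-e^{it})^{-\beta}(1-\chi(t/\varepsilon))$ have norms $\lesssim\varepsilon^\alpha$ and $\lesssim\varepsilon^{-\beta}$.

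Let $U$ be obtained by substituting $\tau_h$ for $e^{it}$ in the Fourier series of $\chi(t/\varepsilon)$. Then
$$\|\Delta_h^\alpha Ug\|\lesssim\varepsilon^\alpha\|g\|,\qquad\|g-Ug\|\lesssim\varepsilon^{-\beta}\|\Delta_h^\beta g\|.$$
This gives (iii). It also gives (i), where $Ug=g$. Finally, $\|\Delta_{nh}g\|\lesssim n\varepsilon\|g\|+\varepsilon^{-\beta}\|\Delta_h^\beta g\|$, and $\varepsilon=c/(nT)$ gives (ii). ∎

### 2.2. Lacunary sums

A family $\{N_j\}$ of positive numbers is *lacunary* if every interval $[t,2t]$ contains at most $C$ of its terms.

**Lemma 2.2.** *Let $\{N_j\}$ be lacunary.*

(i) *If $1<p<a<\infty$, $\|K_j\|_1\lesssim1$ and $\|K_j\|_\infty\lesssim N_j$, then $\sum_j\big(N_j^{1/a-1/p}\|K_j*g\|_a\big)^p\lesssim\|g\|_p^p$.*

(ii) *If $1\le b_0<q<b_1\le\infty$ and $\|g_j\|_b\le x_jN_j^{1/q-1/b}$ for $b=b_0,b_1$, then $\|\sum_jg_j\|_q^q\lesssim\sum_jx_j^q$.*

*Proof.* (i) By Young's inequality, $t_j\|K_j*g\|_a\lesssim K(t_j,g;L_1,L_a)$ for $t_j=N_j^{1/a-1}$. Now use $(L_1,L_a)_{\eta,p}=L_p$ with $\eta=a'/p'$.

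(ii) Let $t_j=N_j^{1/b_1-1/b_0}$ and $1/q=(1-\eta)/b_0+\eta/b_1$. Then $J(t_j,g_j;L_{b_0},L_{b_1})\le x_jt_j^\eta$, and $(L_{b_0},L_{b_1})_{\eta,q}=L_q$. For these facts see [1, Chapters 3 and 5]. ∎

### 2.3. Regular scales

In both cases of Theorem 1.1 we have $su\ge1$. Therefore $\langle\xi\rangle=\varphi(\xi)^{1/s}=\|[\xi,\cdot]\|_{L_{su}(\nu)}$ is a length on $\widehat G$. For $j\in\mathbb Z$ put
$$\Gamma_j=\{\xi:\langle\xi\rangle\le2^j\},\quad N_j=|\Gamma_j|>0,\quad\rho_j(h)=\sup_{\xi\in\Gamma_j}[\xi,h],\quad w_j=2^{-js}N_j^\theta .$$
We fix constants $D>\max(d,2s/\theta)$ and $\kappa\ge1+1/s$. At a few places they will be required to be large in terms of the exponents alone.

To prove sufficiency we may assume that $\psi\not\equiv0$ and, multiplying $\nu$ by a constant, that $K=1$.

**Lemma 2.3.** *If (1.3) holds with $K=1$, then*
$$w_j\psi(\xi)\lesssim1\qquad(j\in\mathbb Z,\ \xi\in\Gamma_j). \tag{2.1}$$

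*Proof.* Let $0<n\le N_j$ be finite. The set $E=\{\eta:N(\varphi(\eta))<n/3\}$ has measure at most $n/3$. So there is $\eta\in\Gamma_j$ with $\eta\notin E$ and $\eta+\xi\notin E$. Then $\psi(\xi)\lesssim\psi(\eta)+\psi(\eta+\xi)\lesssim2^{js}n^{-\theta}$. ∎

Sections 3–5 use (1.3) only through (2.1). Applying (2.1) to a point where $\psi>0$, we get
$$N_j<\infty\ \text{ for all } j,\qquad2^{-jD}N_j\to0\ \text{ as }j\to+\infty. \tag{2.2}$$
The closed neighbourhood $\Gamma_j$ of $0$ satisfies $|\Gamma_j+\Gamma_j|<\infty$, so it is compact. Hence $\rho_j$ is a length.

Call $j$ *regular* if $N_i\le2^{D(i-j)}N_j$ for all $i\ge j$. By (2.2), the maximum of $2^{-iD}N_i$ over $i\ge j$ is attained. The first maximizer, denoted $j^+$, is the least regular index $\ge j$. Thus
$$\overline N_j:=\max_{i\ge j}2^{-D(i-j)}N_i=2^{-D(j^+-j)}N_{j^+}. \tag{2.3}$$

**Lemma 2.4.** *If $j$ is regular and $j\le i\le j+C$, then $\|\rho_i^s\|_{L_u(\nu)}\lesssim2^{js}$. Under (2.1), also $w_j\|\rho_i^\gamma\|_{L_r(\mu)}\lesssim1$.*

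*Proof.* For $\xi\in\Gamma_i$ and $t>0$, average the inequality $[\xi,h]^t\le2^t([\eta,h]^t+[\eta+\xi,h]^t)$ over $\eta\in\Gamma_i$. This gives
$$\rho_i(h)^t\le2^{t+1}N_i^{-1}\int_{\Gamma_{i+1}}[\eta,h]^t\,d\eta .$$
Here $N_{i+1}\lesssim N_i$. Take $t=su$ and integrate against $\nu$. Then take $t=\gamma$ and use Minkowski's inequality and (2.1). ∎

## 3. Lengths and characters

For a length $\omega$ on $G$, let $L_\omega(\xi)\in[0,\infty]$ be the least $L$ such that $[\xi,\cdot]\le L\omega$.

**Lemma 3.1.** *Let $E>d$, and suppose that $|\{L_\omega\le T\}|\le AT^E$ for all $T\ge1$. Then $B(t):=|\{\omega<t\}|\ge c_E\,t^E/A$ for $0<t\le1$.*

*Proof.* Fix an integer $n>E/2$. Suppose that $B(t)<\infty$, and put $b=(t-\omega)_+$. Since $\|\Delta_hb\|_1\le2B(t)\omega(h)$, we have
$$|\widehat b(\xi)|\le B(t)\min\big(t,\pi/L_\omega(\xi)\big). \tag{3.1}$$
Restricting $2n-1$ variables of integration to $\{\omega<t/4n\}$, we get
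$$\int|\widehat b|^{2n}=b^{*2n}(0)\ge(t/2)^{2n}B(t/4n)^{2n-1}. \tag{3.2}$$
By (3.1) and the hypothesis, the left side is at most $C_EB(t)^{2n}At^{2n-E}$. So the function $y(t)=AB(t)t^{-E}$ satisfies
$$y(t)^{2n}\ge c_E\,y(t/4n)^{2n-1}.$$

Suppose first that $\omega(h)=O(|h|)$. Then $y_0=\inf_{0<t\le1}y(t)>0$, because $E>d$. Either $y_0=\infty$, or $y_0^{2n}\ge c_Ey_0^{2n-1}$. In both cases $y_0\ge c_E$.

In general, apply this to the length $\omega_\lambda(h)=\inf_x(\omega(h-x)+\lambda|x|)$. It satisfies the hypothesis since $\omega_\lambda\le\omega$. For large $\lambda$ we have $\{\omega_\lambda<t/2\}\subset\{\omega<t\}$. ∎

We now relate lengths to $\nu$. If $\varphi(\xi)>0$, let $\nu_\xi$ be the probability measure $\varphi(\xi)^{-u}[\xi,h]^{su}d\nu(h)$. For $T\ge1$ put
$$A(\xi,T)=\{h:\ \omega(nh)\ge1/T\text{ for some }n\in\mathbb N\text{ with }n[\xi,h]\le\pi\}.$$
Call $\xi$ *$T$-adapted* to $\omega$ if $\varphi(\xi)>0$ and $\nu_\xi(A(\xi,T))\ge3/4$. The *frequency* of $\omega$ is
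$$R(\omega)=\sup\{T^{-\kappa}\langle\xi\rangle:\ T\ge1,\ \xi\text{ is $T$-adapted to }\omega\},\qquad\sup\emptyset=0.$$

**Proposition 3.2.** *Assume (2.2), and let $R(\omega)\le2^j$.*

(i) *$|\{\omega<1/2\}|\gtrsim1/\overline N_j$.*

(ii) *For each $\eta\in(0,1)$ there is $M\in\mathbb N$, depending only on $\eta$, $d$ and the exponents, with the following property. If $j$ is regular, there is a probability density $P$ on $G$ such that $\widehat P=0$ off $\Gamma_{j+M}$ and $\int_{\{\omega\ge\eta\}}P\le\eta$.*

*Proof.* Put $E=\kappa D$.

(i) If $L_\omega(\xi)\le T$ and $\varphi(\xi)>0$, then $\xi$ is $T$-adapted by (0.1). Hence $\langle\xi\rangle\le2^jT^\kappa$ on $\{L_\omega\le T\}$, and this set has measure $\lesssim\overline N_jT^E$. Apply Lemma 3.1.

(ii) Let $\tilde\omega=\omega+\rho_j$. We claim that
$$L_{\tilde\omega}(\xi)\le T,\ T\ge1\quad\Longrightarrow\quad\langle\xi\rangle\lesssim2^jT^\kappa. \tag{3.3}$$
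We may assume that $\varphi(\xi)>0$ and that $\xi$ is not $T$-adapted to $\omega$. Let $h\notin A(\xi,T)$ and $\pi/2\le n[\xi,h]\le\pi$. Then $\tilde\omega(nh)\ge\pi/(2T)$ and $\omega(nh)<1/T$, so $n\rho_j(h)\ge1/(2T)$. Thus $[\xi,h]\le2\pi T\rho_j(h)$ on a set of $\nu_\xi$-measure at least $1/4$. Lemma 2.4 gives $\langle\xi\rangle\lesssim2^jT$, which proves (3.3).

So Lemma 3.1 applies to $\tilde\omega$ with $A\asymp N_j$. We use the notation $n,b,B$ of its proof, with $t=\eta/n$. On $\{\rho_j<1\}$ the inverse Fourier transform of $1_{\Gamma_j}$ is at least $N_j/2$. By Plancherel's identity, $B(t)\le4/N_j$.

The function $g=b^{*n}$ vanishes on $\{\omega\ge\eta\}$. By (3.2), Lemma 3.1 and (3.1),
$$\|g\|_2^2\ge c_\eta N_j^{1-2n},\qquad\int_{\{L_{\tilde\omega}>T\}}|\widehat g|^2\lesssim N_j^{1-2n}T^{E-2n}.$$
Let $\widehat{g_0}=\widehat g\,1_{\{L_{\tilde\omega}\le T\}}$. For a large $T=T(\eta)$ we get $\|g-g_0\|_2^2\le\eta\|g_0\|_2^2$. By (3.3), $\widehat{g_0}$ vanishes off $\Gamma_{j+M-1}$ for some $M=M(\eta)$. Take $P=|g_0|^2/\|g_0\|_2^2$. ∎

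## 4. Hardy–Littlewood–Nikol'skii and Ulyanov inequalities for $p>1$

In this section $s=\beta$, and $M$ corresponds to $\eta=1/4$ in Proposition 3.2.

### 4.1. The Hardy–Littlewood–Nikol'skii inequality

**Lemma 4.1.** *Let $\|\cdot\|$ be a norm as in Lemma 2.1 with $a<\infty$, and let $\mathcal E(g)=\big\|\,\|\Delta_h^\beta g\|\,\big\|_{L_u(\nu)}$. There is a constant $C_1$ such that $\|g\|>C_12^{-js}\mathcal E(g)$ implies the following.*

(i) *$\|g\|\le2\|g*1_B\|/|B|$ for some set $B$ with $1/\overline N_j\lesssim|B|<\infty$.*

(ii) *If $j$ is regular, then $P*g\ne0$ for some $P\in L_1$ with $\widehat P=0$ off $\Gamma_{j+M}$.*

*Proof.* Let $\omega(h)=\|\Delta_hg\|/\|g\|\le2$. By Lemma 2.1(ii), $[\xi,h]^s\|g\|\lesssim T^{s+1}\|\Delta_h^\beta g\|$ for $h\in A(\xi,T)$. So every $T$-adapted $\xi$ satisfies $\langle\xi\rangle^s\|g\|\lesssim T^{s+1}\mathcal E(g)$. Hence $R(\omega)\le2^j$ if $C_1$ is large.

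For any probability density $P$ we have $\|g-P*g\|\le\|g\|\int\omega P$. For (i), take $P=1_B/|B|$ with $B\subset\{\omega<1/2\}$. For (ii), take $P$ from Proposition 3.2(ii), for which $\int\omega P\le3/4$. ∎

Define de la Vallée Poussin kernels by $\widehat W_i=N_i^{-1}1_{\Gamma_{i+1}}*1_{\Gamma_i}$. Then $\widehat W_i=1$ on $\Gamma_i$ and $\widehat W_i=0$ off $\Gamma_{i+2}$. Also $\|W_i\|_1\le(N_{i+1}/N_i)^{1/2}$ and $\|W_i\|_\infty\le N_{i+1}$.

For regular $j$, let $j^-$ be the preceding regular index, and put
$$V_j=W_{j+M},\qquad f_j=(V_j-V_{j^-})*f .$$
If there is no preceding regular index, put $j^-=-\infty$ and $V_{j^-}=0$. The gap $j-j^-$ can be arbitrarily large, but it does not enter the next estimate.

**Theorem 4.2.** *Assume (2.2). Let $f\in L_p$, $p\le a<b\le\infty$ and $s/D<1/a-1/b$. Then, for regular $j$,*
$$\|f_j\|_b\lesssim2^{-js}N_j^{1/a-1/b}\,\Omega_\beta(f_j,\nu)_{a,u}.$$

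*Proof.* Let $g=f_j\ne0$, $\Omega=\Omega_\beta(g,\nu)_{a,u}$ and $1/e=1/a-s/D$, so that $a<e<b$. Let $g^{**}(t)=t^{-1}\int_0^tg^*$, where $g^*$ is the decreasing rearrangement. Since $g\in L_a\cap L_\infty$, the number $S=\sup_tt^{1/e}g^{**}(t)$ is finite. Fix $t$ with $t^{1/e}g^{**}(t)\ge S/2$.

We apply Lemma 4.1 to the norm $\|g\|=g^{**}(t)$, for which $\mathcal E(g)\le t^{-1/a}\Omega$. Let $\varepsilon$ be a small constant, and let $i$ be the largest integer with $2^{D(i-j)}N_j\le\varepsilon/t$. We claim that
$$g^{**}(t)\le C_12^{-is}t^{-1/a}\Omega. \tag{4.1}$$

If $i\le j^-$, this follows from Lemma 4.1(ii) at the index $j^-$, because $\widehat V_j-\widehat V_{j^-}$ vanishes on $\Gamma_{j^-+M}$.

If $i>j^-$, then $\overline N_i\le2^{D(i-j)}N_j\le\varepsilon/t$, by (2.3) and the regularity of $j$. Suppose that (4.1) fails. Lemma 4.1(i) then gives a set with $|B|\gtrsim t/\varepsilon$ and
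$$g^{**}(t)\le2\|g*1_B\|_\infty/|B|\le2g^{**}(|B|)\lesssim S(\varepsilon/t)^{1/e}.$$
For small $\varepsilon$ this contradicts the choice of $t$.

From (4.1) we get $S\lesssim2^{-js}N_j^{s/D}\Omega$. Since $g=W_{j+M+2}*g$, we also have $\|g\|_\infty\lesssim g^{**}(1/N_j)\le SN_j^{1/e}$. Together with $g^*(x)\le Sx^{-1/e}$, this yields $\|g\|_b\lesssim SN_j^{1/e-1/b}$. ∎

### 4.2. Proof of sufficiency in Theorem 1.1, case 1

Let $\mathcal J$ be the set of regular $j$ with $V_j\ne V_{j^-}$. If $j\in\mathcal J$ and $j^->-\infty$, there is $\xi\in\Gamma_{j+M+2}\setminus\Gamma_{j^-+M}$. The sets $\Gamma_{j^-}$ and $\xi+\Gamma_{j^-}$ are disjoint, so $N_{j+M+3}\ge2N_{j^-}$. Thus $N_j$ at least doubles in $M+4$ steps along $\mathcal J$, and $\{N_j\}_{j\in\mathcal J}$ is lacunary.

Fix $p<a<b<q$, and take $D$ so large that Theorem 4.2 applies. Put $v=\max(p,u)$ and
$$y_j=N_j^{1/a-1/p}\,\Omega_\beta(f_j,\nu)_{a,u}.$$
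Lemma 2.2(i), applied to $\Delta_h^\beta f$, and Minkowski's inequality give
$$\Big(\sum_{j\in\mathcal J}y_j^v\Big)^{1/v}\lesssim\Omega_\beta(f,\nu)_{p,u}. \tag{4.2}$$
By Theorem 4.2,
$$\|f_j\|_e\lesssim y_j2^{-js}N_j^{1/p-1/e}\qquad(e=b,\infty). \tag{4.3}$$

By Lemma 2.1(i), $\|\Delta_z^\alpha f_j\|_e\lesssim x_j(z)N_j^{1/q-1/e}$, where $x_j(z)=y_jw_j\rho_{j+M+2}(z)^\alpha$. Since $v\le q$, Lemma 2.2(ii) gives $\|\sum_j\Delta_z^\alpha f_j\|_q\lesssim(\sum_jx_j(z)^v)^{1/v}$ for finite sums. Since $v\le r$, Minkowski's inequality, Lemma 2.4 and (4.2) yield
$$\Omega_\alpha\Big(\sum_jf_j,\mu\Big)_{q,r}\lesssim\Omega_\beta(f,\nu)_{p,u}.$$

If the regular indices are bounded below, $V_j*f$ is such a finite sum. Otherwise it is such a sum plus $V_i*f$ with $i$ regular. By Lemmas 2.1(i) and 2.4 and Young's inequality,
$$\Omega_\alpha(V_i*f,\mu)_{q,r}\lesssim w_i^{-1}N_i^\theta\|f\|_p=2^{is}\|f\|_p\to0\qquad(i\to-\infty).$$
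So in both cases $\Omega_\alpha(V_j*f,\mu)_{q,r}\lesssim\Omega_\beta(f,\nu)_{p,u}$.

The kernels $V_j$ are bounded in $L_1$, and $\widehat V_j=1$ on any given compact set for large $j$. Hence $V_j*f\to f$ in $L_p$, and Fatou's lemma gives (1.2). ∎

## 5. The Ulyanov inequality for $0<p\le1$

In this section we write
$$k=\beta,\quad l=\alpha,\quad\sigma=sp=(k-1)p+1,\quad\gamma_0=s-\theta=k-1+1/q,\quad v=\min(q,q',r).$$
Note that $v>1\ge p$ and $l\ne\gamma_0$. Fix $\vartheta$ with $\max(\theta,1/v)<\vartheta<s$, and take $\kappa$ so large that
$$\kappa(s-\vartheta)>k+2/p. \tag{5.1}$$

The proof has two parts. We first show that the right side of (1.2) limits the number of independent scales at which $f$ concentrates. We then show that dependent scales lie along arithmetic progressions in $\widehat G$, and that (2.1) controls a whole progression at once.

### 5.1. Three lemmas

The first lemma is a sharp Marchaud inequality for a single step; cf. [8].

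**Lemma 5.1.** *For $f\in L_p$ and $z\in G$,*
$$\|\Delta_z^lf\|_q^v\lesssim\Sigma:=\sum_{a\ge0}\big(2^{-al}\|\Delta_{2^az}^{l+1}f\|_q\big)^v .$$

*Proof.* Assume $\Sigma<\infty$. Put $A_a=(2^{-a}\sum_{0\le i<2^a}\tau_{iz})^l$, so that $A_{a+1}=\big(\frac12(I+\tau_{2^az})\big)^lA_a$. For $F\in L_q$, Clarkson's inequalities give $\|F\|_q^v\le\|\frac12(F+\tau_yF)\|_q^v+\|\Delta_yF\|_q^v$. Using this $l$ times, we obtain
$$\|A_aF\|_q^v\le\|A_{a+1}F\|_q^v+l\|\Delta_{2^az}A_aF\|_q^v. \tag{5.2}$$

Let $g=\Delta_z^lf$. Then $A_ag=2^{-al}\Delta_{2^az}^lf\to0$ in $L_p$. The function $g_n=g-A_ng$ is a finite combination of translates of the functions $\Delta_{2^az}^{l+1}f$, so it belongs to $L_q$. By the mean ergodic theorem, $A_ag_n$ converges in $L_q$ as $a\to\infty$. The limit is $0$, since it is $0$ in $L_p$. Summing (5.2) for $F=g_n$ gives $\|g_n\|_q^v\le2^vl\,\Sigma$. Now apply Fatou's lemma. ∎

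The second lemma uses a counting argument on dyadic trees, as in [6].

**Lemma 5.2.** *Let $n_1\ge\dots\ge n_J\ge1$ be integers and let $H_j>0$. Suppose that the numbers $c_j=H_j^pn_j^{1-\sigma}$ satisfy $c_{j+1}\ge2c_j$. Then, for every $h$,*
$$\sum_jH_j^pn_j^{-\sigma}\big|\{|\Delta_{n_jh}^kf|>H_j\}\big|\lesssim\|\Delta_h^kf\|_p^p .$$

*Proof.* Let $U=|\Delta_h^kf|^p$, and let $\ell_j$ be the power of two in $[kn_j,2kn_j)$. We have $\Delta_{nh}^k=(\sum_{0\le i<n}\tau_{ih})^k\Delta_h^k$, and the coefficients of this expansion are at most $n^{k-1}$. Since $p\le1$, the $j$th level set lies in
$$E_j=\Big\{x:\sum_{0\le i<\ell_j}U(x+ih)>c_j\Big\}.$$

Fix $x$. Consider all pairs $(j,I)$, where $I\subset[0,\ell_1)$ is a dyadic interval of length $\ell_j$ with $\sum_{i\in I}U(x+ih)>c_j$. Call a pair terminal if there is no pair $(j',I')$ with $j'>j$ and $I'\subset I$. The intervals of terminal pairs are disjoint.

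Assign to each pair $(j,I)$ a terminal pair $(j',I')$ with $j'\ge j$ and $I'\subset I$. A terminal pair receives at most one pair for each $j\le j'$. So the sum of $c_j$ over all pairs is at most $2\sum_{0\le i<\ell_1}U(x+ih)$. Integration in $x$ gives $\sum_jc_j(\ell_1/\ell_j)|E_j|\le2\ell_1\|U\|_1$. ∎

The third lemma treats the scales at which $\Gamma_j$ grows like a progression. Its proof uses Ruzsa's covering argument (see [19]).

**Lemma 5.3.** *Fix constants $M\in\mathbb N$ and $C_2\ge1$. Let $i$ be regular, $\langle\xi\rangle=Z2^i>0$ and $L\in\mathbb N$, and suppose that $\langle n\xi\rangle\ge|n|\langle\xi\rangle/2$ for $|n|\le L$. Let $I$ be the set of regular $j\ge i$ such that*
$$2^{j-i}\le2L,\qquad N_j\le C_22^{j-i}N_i .$$
*Then*
$$\Big\|\Big(\sum_{j\in I}(w_j\rho_{j+M}^l)^v\Big)^{1/v}\Big\|_{L_r(\mu)}\lesssim Z^\vartheta+Z^{-s}.$$

*Proof.* Put $Z_*=Z+1/Z$. For $j\in I$ let
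$$\ell_j=\min(L,\lfloor2^{j-i}/Z\rfloor),\qquad Q_j=\{0,\xi,\dots,\ell_j\xi\}+\Gamma_i\subset\Gamma_{j+1}.$$
The sets $n\xi+\Gamma_i$ with $0\le n\le\ell_j$ and $n$ divisible by $\lceil5/Z\rceil$ are disjoint. Hence
$$N_j\gtrsim|Q_j|\gtrsim2^{j-i}N_i/Z_*\gtrsim N_j/Z_* .$$
In particular,
$$Z_*^{-\theta}2^{-\gamma_0(j-i)}w_i\lesssim w_j\lesssim2^{-\gamma_0(j-i)}w_i\qquad(j\in I). \tag{5.3}$$

Let $Q=Q_{\max I}$. Choose successively increasing sets $\mathcal X_j\subset\Gamma_{j+M}$, $j\in I$, each maximal subject to the translates $\eta+Q$, $\eta\in\mathcal X_j$, being disjoint. All these translates lie in $\Gamma_{\max I+M+1}$. So $\mathcal X=\bigcup_j\mathcal X_j$ has $\lesssim Z_*$ elements.

By maximality, each point of $\Gamma_{j+M}$ has the form $\eta+n\xi+\zeta$ with $\eta\in\mathcal X_j$, $|n|\le L$ and $\zeta\in\Gamma_{i+1}$. Here $\langle n\xi\rangle\lesssim2^j$, so $|n|\le Ct_j$, where $t_j=2^{j-i}/Z$. Therefore
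$$\rho_{j+M}(z)\lesssim\rho_{i+1}(z)+\max_{\eta\in\mathcal X_j}[\eta,z]+1_{\{Ct_j\ge1\}}\min(1,t_j[\xi,z]).$$
We estimate the contributions of the three terms, recalling that $\gamma\le l$.

The first contributes $\lesssim1$, by (5.3) and Lemma 2.4.

For the second, let $j_\eta$ be the first $j$ with $\eta\in\mathcal X_j$. By (2.1) and (5.3),
$$w_j\psi(\eta)\lesssim\min\big(1,Z_*^\theta2^{-\gamma_0(j-j_\eta)}\big)\qquad(j\in I,\ j\ge j_\eta).$$
Summing the $v$th powers over $j$ and $\eta$, we see that the contribution is $\lesssim(Z_*\log Z_*)^{1/v}$.

For the third, (5.3) gives $w_j\lesssim w_iZ^{-\gamma_0}t_j^{-\gamma_0}$. Since $l\ne\gamma_0$ and $\gamma=\min(l,\gamma_0)$,
$$\sum_{j:\,Ct_j\ge1}\big(t_j^{-\gamma_0}\min(1,t_j[\xi,z])^l\big)^v\lesssim[\xi,z]^{\gamma v}.$$
By (2.1), $w_i\psi(\xi)\lesssim(1+Z)^s$. So this contribution is $\lesssim Z^{-\gamma_0}(1+Z)^s$.

All three bounds are $\lesssim Z^\vartheta+Z^{-s}$. ∎

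### 5.2. Proof of sufficiency in Theorem 1.1, case 2

Adding to $\nu$ a small multiple of a probability measure with full support preserves (2.1), and changes $\Omega_k(f,\nu)_{p,p}$ arbitrarily little. So we may assume that $\varphi(\xi)>0$ for $\xi\ne0$. By compactness, $\rho_j(h)\to0$ as $j\to-\infty$ for every $h$. We may also assume that $f$ is real and that $\Omega_k(f,\nu)_{p,p}\le1$.

**Step 1. Reduction to peaks.** Fix $z$. For integers $a\ge0$ and $b$ put
$$F_a=2^{-a(l+1)}\Delta_{2^az}^{l+1}f,\qquad m_{a,b}=|\{|F_a|>2^b\}|,\qquad X_{a,b}=2^{a+b}m_{a,b}^{1/q}.$$
Lemma 5.1 and $v\le q$ give $\|\Delta_z^lf\|_q^v\lesssim\sum_{a,b}X_{a,b}^v$.

Fix $\delta\in(1-p/q,1)$. Call $(a,b)$ a *peak* if $X_{a,b}>0$ and
$$X_{a',b'}\le2^{\delta(|a-a'|+|b-b'|)}X_{a,b}\quad\text{for all }(a',b').$$
By Chebyshev's inequality, $X_{a,b}\lesssim\|f\|_p^{p/q}2^{(a+b)(1-p/q)}$. So if $X_{a_0,b_0}>0$, the function $2^{-\delta(|a-a_0|+|b-b_0|)}X_{a,b}$ attains its maximum. By the triangle inequality, it does so at a peak. Summing over $(a_0,b_0)$, we obtain
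$$\|\Delta_z^lf\|_q^v\lesssim\sum_{\text{peaks}}X_{a,b}^v. \tag{5.4}$$

**Step 2. The length of a peak.** For a peak $(a,b)$ put
$$y=2^az,\qquad m=m_{a,b},\qquad H=2^{a(l+1)+b},\qquad F=H^{-1}\Delta_y^{l+1}f .$$
Then $|\{|F|>1\}|=m$, and $|\{|F|>1/8\}|\lesssim m$ by the peak property. Let $\phi$ be the odd function equal to $\min(1,(2t-1)_+)$ for $t\ge0$. Put $g=\phi(F)$ and $\omega(h)=\|\Delta_hg\|_1/m$. This length has three properties.

(A) $|\{\omega<1/2\}|\lesssim m$.

(B) $\omega(y)\ge c_1$.

(C) If $T\ge1$ and $\omega(h)\ge1/T$, then $|\{|\Delta_h^kf|>H'\}|\ge m'$, where $H'=cHT^{-k}$ and $m'=cmT^{-2}$.

*Proof of (A).* If $\omega(h)<1/2$, the set $\{x:|F(x)|>1,\ |F(x+h)|>1/2\}$ has measure at least $m/2$. The integral of this measure over all $h$ is $\lesssim m^2$.

*Proof of (B).* Let $n=(l+1)2^e$ with $e\in\mathbb N$, and suppose that $\omega(y)\le1/(2n)$. Then $\sum_{0\le i<n}|\Delta_yg(x+iy)|<1$ off a set of measure at most $m/2$. If $x$ is outside this set and $|F(x)|>1$, the numbers $F(x+iy)$, $0\le i\le n$, have the same sign and exceed $1/2$ in modulus. Since $2^{-b}F_{a+e}(x)$ is an average of these numbers, $m_{a+e,b-1}\ge m/2$. Thus $X_{a+e,b-1}\ge2^{e-2}X_{a,b}$. For a large constant $e$ this contradicts the peak property.

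*Proof of (C).* Let $n\ge12k^2$ and $\mathcal V(x)=\sum_{0\le i<n}|\Delta_hg(x+ih)|\le2n$. Call $x$ good if $|\Delta_h^kF(x+ih)|\le n^{-k}/8$ for $0\le i<n$. For good $x$, interpolation at $i=0,\dots,k-1$ gives
$$F(x+ih)=Q(i)+\varepsilon_i\quad(0\le i\le n),\qquad\deg Q<k,\quad\varepsilon_0=0,\quad\sum_{i<n}|\varepsilon_{i+1}-\varepsilon_i|\le\tfrac18 .$$
The polynomial $Q$ has at most $k$ intervals of monotonicity, and $\phi$ is bounded, nondecreasing and Lipschitz. Hence $\mathcal V(x)\lesssim1$.

If moreover $\mathcal V(x)>0$, then $\max_{[0,n]}|Q|\ge3/8$. By Markov's inequality for polynomials, $|Q(i)|>1/4$ for $\gtrsim n$ integers $i\in[0,n]$. For these $i$ we have $|F(x+ih)|>1/8$. So for good $x$,
$$\mathcal V(x)\lesssim n^{-1}\#\{0\le i\le n:|F(x+ih)|>1/8\}.$$
Integrating $\mathcal V$ over all $x$, we get
$$nm\,\omega(h)\le Cm+2n^2\big|\{|\Delta_h^kF|>n^{-k}/8\}\big|.$$
Choose $n\asymp T$ with $n\ge2CT$. The last measure is then $\gtrsim mT^{-2}$. Since $H\Delta_h^kF$ is a bounded combination of $l+2$ translates of $\Delta_h^kf$, (C) follows.

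**Step 3. The scale and the type of a peak.** Let $\xi$ be $T$-adapted to $\omega$. By (C) and Lemma 5.2 with one term, $H'^pm'[\xi,h]^\sigma\lesssim\|\Delta_h^kf\|_p^p$ on $A(\xi,T)$. Integration against $\nu$ gives
$$\varepsilon:=H'm'^{1/p}\langle\xi\rangle^s\lesssim1. \tag{5.5}$$
By (5.1), this implies $R(\omega)<\infty$.

Let $M$ correspond to $\eta=\min(1/4,c_1/2)$ in Proposition 3.2. Suppose that $j$ is regular and $R(\omega)\le2^j$, and let $P$ be the resulting density. By (B), the set $\{\omega<\eta\}$ is disjoint from its translate by $y$. So $\|\Delta_yP\|_1\ge1/2$, and Lemma 2.1(i) gives
$$1\lesssim\rho_{j+M}(y)\le2^a\rho_{j+M}(z). \tag{5.6}$$

If $R(\omega)=0$, then (A) and Proposition 3.2(i) give $\inf_j\overline N_j>0$. By (2.3), there are then arbitrarily negative regular indices, and (5.6) contradicts $\rho_j(y)\to0$. Hence $2^{j_0-1}<R(\omega)\le2^{j_0}$ for some $j_0$.

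We call $j=j_0^+$ the *scale* of the peak. Choose $T$ and a $T$-adapted $\xi$ with $\langle\xi\rangle\ge2^{j_0-1}T^\kappa$. Define $\varepsilon$ by (5.5), and put
$$Y=mN_j,\qquad Z=2^{-j}\langle\xi\rangle .$$
By (A), Proposition 3.2(i) and (2.3), $Y\gtrsim2^{D(j-j_0)}$. Thus
$$\varepsilon\lesssim1,\qquad T\ge1,\qquad Y\gtrsim1,\qquad Z\gtrsim T^\kappa Y^{-1/D}. \tag{5.7}$$
From the definitions,
$$X_{a,b}=2^{-al}Hm^{1/q}\asymp2^{-al}\,\varepsilon\,T^{k+2/p}Y^{-\theta}Z^{-s}\,w_j .$$

The *type* of the peak is the quadruple $(\varepsilon,T,Y,Z)$ rounded down to powers of two. For a type $\mathbf t$, let $J_{\mathbf t}$ be the set of scales of all peaks of this type, for all $z\in G$.

The type and the scale determine $m$ and $H$ up to bounded factors. So for given $z$, $\mathbf t$, $j$ and $a$ there are boundedly many values of $b$. Summing over $a$ in (5.4) with the help of (5.6), we obtain
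$$\|\Delta_z^lf\|_q^v\lesssim\sum_{\mathbf t}\big(\varepsilon T^{k+2/p}Y^{-\theta}Z^{-s}\big)^v\sum_{j\in J_{\mathbf t}}\big(w_j\rho_{j+M}(z)^l\big)^v. \tag{5.8}$$

**Step 4. Counting the scales of one type.** We prove that
$$\Big\|\Big(\sum_{j\in J_{\mathbf t}}(w_j\rho_{j+M}^l)^v\Big)^{1/v}\Big\|_{L_r(\mu)}^v\lesssim\varepsilon^{-p}\log(2+1/\varepsilon)\,(Z^\vartheta+Z^{-s})^v. \tag{5.9}$$
It suffices to treat a finite nonempty $J\subset J_{\mathbf t}$. For each $j\in J$ fix one peak of type $\mathbf t$ and scale $j$, with data $\omega_j,\xi_j,T_j,H_j',m_j'$.

Let $L_j\ge1$ be the largest integer with $\nu_{\xi_j}\{h:L_j[\xi_j,h]\le\pi\}\ge1/2$. By (0.1), $\langle n\xi_j\rangle\ge|n|\langle\xi_j\rangle/2$ for $|n|\le L_j$. The set
$$A_j=\{h\in A(\xi_j,T_j):(L_j+1)[\xi_j,h]>\pi\}$$
has $\nu_{\xi_j}$-measure at least $1/4$.

For $h\in A_j$, let $n_j(h)$ be the least $n\in\mathbb N$ with $\omega_j(nh)\ge1/T_j$. Then $n_j(h)\le\pi/[\xi_j,h]$, and so $n_j(h)\le L_j$. Put $E_j(h)=H_j'^pm_j'n_j(h)^{-\sigma}$ on $A_j$, and $E_j=0$ elsewhere. Then
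$$E_j(h)\asymp\varepsilon^p\big(Z2^jn_j(h)\big)^{-\sigma}\ \text{ on }A_j,\qquad\int E_j\,d\nu\gtrsim\varepsilon^p. \tag{5.10}$$

Let $I_i$ be the set in Lemma 5.3 for the data $(i,\xi_i,L_i)$, with $C_2$ a large constant. Go through $J$ in increasing order, and select $j$ if it lies in no $I_i$ with $i$ already selected. Let $J_0$ be the selected set and $n_0=\#J_0$. Then $J\subset\bigcup_{i\in J_0}I_i$.

Fix $h$. Divide the indices $j\in J_0$ with $h\in A_j$ into classes according to the value of $\lfloor\log_2(2^jn_j(h))\rfloor$. Let $i<j$ belong to the same class. Then $n_j\le n_i$ and $2^{j-i}\le2n_i\le2L_i$. Since $j\notin I_i$, it follows that
$$2^{-j}N_j>C_22^{-i}N_i .$$
Within a class, the numbers $E_j(h)$ are comparable, and so are the numbers $2^jn_j$. Also $m_j'\asymp YT^{-2}/N_j$. Hence the ratio of $H_j'^pn_j^{1-\sigma}=E_jn_j/m_j'$ to the same quantity for $i$ is $\gtrsim C_2$. We fix $C_2$ so that this ratio is at least $2$.

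By (C) and Lemma 5.2, the sum of $E_j(h)$ over each class is $\lesssim\|\Delta_h^kf\|_p^p$. The terms not exceeding $\|\Delta_h^kf\|_p^p/n_0$ add up to at most $\|\Delta_h^kf\|_p^p$. By (5.10), the remaining terms lie in $\lesssim\log(2n_0)$ classes. Therefore
$$\sum_{j\in J_0}E_j(h)\lesssim\log(2n_0)\,\|\Delta_h^kf\|_p^p .$$
Integrating against $\nu$ and using (5.10), we get $n_0\varepsilon^p\lesssim\log(2n_0)$. Hence $n_0\lesssim\varepsilon^{-p}\log(2+1/\varepsilon)$. Lemma 5.3 and Minkowski's inequality now give (5.9).

**Step 5. Summation over types.** By (5.8), (5.9) and $v\le r$,
$$\Omega_l(f,\mu)_{q,r}^v\lesssim\sum_{\mathbf t}\varepsilon^{v-p}\log(2+1/\varepsilon)\Big(T^{k+2/p}Y^{-\theta}\big(Z^{\vartheta-s}+Z^{-2s}\big)\Big)^v .$$
The four parameters run over powers of two subject to (5.7). Summation in $Z$ bounds the right side by a constant times
$$\sum_{\varepsilon,T,Y}\varepsilon^{v-p}\log(2+1/\varepsilon)\Big(T^{k+2/p-\kappa(s-\vartheta)}\,Y^{2s/D-\theta}\Big)^v .$$
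This is $\lesssim1$, by $v>p$, (5.1) and $D>2s/\theta$. ∎

## 6. Sharpness: necessity of the symbol condition

This section does not assume (2.1) or (2.2). Let $\lambda>0$ and $\varphi(\xi_0)\le\lambda$, and let $\Lambda\subset\{\varphi\le\lambda\}$ be compact with $|\Lambda|>0$.

**Proposition 6.1.** *There are numbers $0<t\le1/4$ and $0<m\lesssim t^D/|\Lambda|$ and a function $S\in L_p$ such that*
$$\Omega_\beta(S,\nu)_{p,u}\lesssim t^{-s}\lambda\,m^{1/p},\qquad\|\Delta_z^\alpha S\|_q\gtrsim[\xi_0,z]^\gamma m^{1/q}\quad(z\in G).$$

Suppose that (1.2) holds with constant $C_*$. Applying it to $S$ and using $D\theta>s$, we get $\psi(\xi_0)|\Lambda|^\theta\lesssim C_*\lambda$. Let $|\Lambda|\uparrow N(\lambda)$, and then $\lambda\downarrow\varphi(\xi_0)$. This gives (1.3) with $K\lesssim C_*$. So the proposition completes the proof of Theorem 1.1.

*Proof.* **Step 1. A doubling ball.** Define the length
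$$\rho(x)=[\xi_0,x]+\frac1{|\Lambda|}\int_\Lambda[\xi,x]\,d\xi .$$
By Minkowski's inequality, $\|\rho^s\|_{L_u(\nu)}\lesssim\lambda$. Put $B(t)=|\{\rho<t\}|$. On $\{\rho<1/2\}$ the inverse Fourier transform of $1_\Lambda$ exceeds $|\Lambda|/2$ in modulus. So $B(1/2)\le4/|\Lambda|$.

Since $\rho(x)=O(|x|)$ and $D>d$, the infimum of $B(2t)t^{-D}$ over $0<t\le1/4$ is positive. Choose $t$ at which it is attained up to a factor $2$, and put $\omega=\rho/t$ and $V=B(2t)$. Then
$$V\lesssim t^D/|\Lambda|,\qquad|\{\omega<\varepsilon\}|\gtrsim\varepsilon^DV\quad(0<\varepsilon\le2). \tag{6.1}$$

**Step 2. Coordinates.** Let $b=(1/8-\omega)_+$ and $g=b*b$. Then $\|b\|_2^2\le V$, and $\|g\|_2^2\gtrsim V^3$ by (6.1). So for a small constant $c$,
$$\int_{\{|\widehat b|<cV\}}|\widehat g|^2\le\tfrac14\|g\|_2^2 .$$
If $\omega(x)\ge1/2$, then $g\,\tau_xg=0$, and $\int|e_\xi(x)-1|^2|\widehat g|^2=2\|g\|_2^2$. Hence some $\xi$ with $|\widehat b(\xi)|\ge cV$ has $[\xi,x]\ge1$. By (3.1), this $\xi$ satisfies $L_\omega(\xi)\le C_0:=\pi/c$.

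Take a maximal $1/(2C_0)$-separated set, with respect to $\omega$, in $\{1/2\le\omega<1\}$. By (6.1) it has $n\lesssim1$ points. Let $\xi_1,\dots,\xi_n$ be the characters just found for these points. Put
$$\Theta=(\arg e_{\xi_0},\dots,\arg e_{\xi_n}):G\to\mathbb R^{n+1},$$
and use the maximum norm on $\mathbb R^{n+1}$. Then $|\Theta|\lesssim\omega$, and $|\Theta|\ge1/2$ on $\{1/2\le\omega<1\}$. Therefore the symmetric set $U=\{\omega<1,\ |\Theta|<1/2\}$ lies in $\{\omega<1/2\}$, and
$$x,h\in U,\ |\Theta(x)+\Theta(h)|<\tfrac12\ \Longrightarrow\ x+h\in U,\ \Theta(x+h)=\Theta(x)+\Theta(h). \tag{6.2}$$
Put $m=|U|$. By (6.1), $m\asymp V$.

**Step 3. The function and the upper bound.** Take a bounded $\Phi\ge0$ on $\mathbb R^{n+1}$, supported in $\{|y|\le1/20\}$, with $\Phi\ge1$ on $\{|y|\le2\varepsilon_0\}$ for a constant $\varepsilon_0>0$.

If $p>1$, we take $\Phi$ smooth. If $p\le1$, we put $k=\beta$ and take for $\Phi$ a shifted and rescaled box spline with $n+k$ directions in general position. By [3, Chapter I], it is a piecewise polynomial of degree at most $k-1$ on a finite arrangement of hyperplanes, and it is of class $C^{k-2}$ if $k\ge2$. For $k=1$ it is a multiple of the indicator of a parallelepiped.

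For $|y|\le\varepsilon_0$ put $S_y=1_U\,\Phi(\Theta+y)$. For a fixed integer $k$ and $\omega(h)\le c$, (6.2) gives
$$\Delta_h^kS_y(x)=1_U(x)\,(\Delta_{\Theta(h)}^k\Phi)(\Theta(x)+y). \tag{6.3}$$
For $\omega(h)>c$ we use only that $S_y$ is bounded and vanishes off $U$.

If $p>1$, let $S=S_0$. For each fixed $k\in\mathbb N$ and $1\le a<\infty$ we get
$$\|\Delta_h^kS\|_a\lesssim\omega(h)^km^{1/a}. \tag{6.4}$$
Taking $k>\beta$ and using Lemma 2.1(iii), we obtain $\|\Delta_h^\beta S\|_p\lesssim\omega(h)^sm^{1/p}$.

If $p\le1$, then $|\Delta_w^k\Phi|\lesssim|w|^{k-1}$ for $|w|\le1$, and $\Delta_w^k\Phi$ vanishes off a set of measure $\lesssim|w|$. By (6.3),
$$\int_{|y|\le\varepsilon_0}\|\Delta_h^kS_y\|_p^p\,dy\lesssim m\,\omega(h)^{sp}.$$
Integrate against $\nu$, and choose $S=S_y$ for which $\Omega_k(S_y,\nu)_{p,p}^p$ is at most its average in $y$.

In both cases the first assertion follows from $\|\omega^s\|_{L_u(\nu)}\lesssim t^{-s}\lambda$.

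**Step 4. The lower bound.** We have $S\ge1$ on $U_0=\{x\in U:|\Theta(x)|\le\varepsilon_0\}$, and $|U_0|\gtrsim m$ by (6.1). If $h\notin U$, then $S\,\tau_hS=0$ by (6.2), and so $\|\Delta_hS\|_q\ge\|S\|_q$.

Let $\delta=|\Theta(z)|\ge[\xi_0,z]$. We may assume $\delta>0$. By (0.1), $\ell z\notin U$ for some positive integer $\ell\le\pi/\delta$. Lemma 2.1(ii) gives $\|\Delta_z^\alpha S\|_q\gtrsim\delta^\alpha m^{1/q}$. If $z\notin U$, it gives $\|\Delta_z^\alpha S\|_q\gtrsim m^{1/q}$. This settles all cases except the one where $p\le1$, $\alpha=l\ge k$, $z\in U$, and $\delta$ is below a small constant.

In that case put $\ell=\lfloor1/(4\delta)\rfloor$. For $x\in U_0$ consider the sequence
$$a_i=\Phi(\Theta(x)+y+i\Theta(z)),\qquad i\in\mathbb Z .$$
It vanishes for $|i|>\ell-l$, and by (6.2) it equals $S(x+iz)$ for $|i|\le\ell$. The restriction of $\Phi$ to a line is a spline of degree less than $k$ with boundedly many knots. So $\Delta^ka$ has boundedly many nonzero terms.

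Since $1\le a_0\lesssim\ell^{k-1}\sum_i|\Delta^ka_i|$, we have $\max|\Delta^ka|\gtrsim\delta^{k-1}$. A sequence $a'$ with boundedly many nonzero terms satisfies $\max|\Delta a'|\gtrsim\max|a'|$. Hence also $\max|\Delta^la|\gtrsim\delta^{k-1}$, and so
$$\sum_{|i|\le\ell}|\Delta_z^lS(x+iz)|^q\gtrsim\delta^{(k-1)q}.$$
Integration over $x\in U_0$ gives $\|\Delta_z^lS\|_q^q\gtrsim\delta^{(k-1)q+1}m=\delta^{\gamma q}m$. ∎

## 7. The embedding into $L_\infty$

*Proof of Theorem 1.5.* Here $\theta=1/p$ and $w_j=2^{-js}N_j^{1/p}$. The quantity in the theorem is equivalent to $W=(\sum_{j\in\mathbb Z}w_j^{p'})^{1/p'}$.

Suppose that $W<\infty$. Then (2.2) holds, and this is all that was used to prove (4.2) and (4.3). By Hölder's inequality,
$$\sum_{j\in\mathcal J}\|f_j\|_\infty\lesssim\sum_{j\in\mathcal J}y_jw_j\lesssim W\,\Omega_\beta(f,\nu)_{p,p}.$$
For regular $i$ we have $\|V_i*f\|_\infty\lesssim N_i^{1/p}\|f\|_p\le2^{is}W\|f\|_p$, which tends to $0$ as $i\to-\infty$. As in Section 4.2, it follows that $\|f\|_\infty\lesssim W\,\Omega_\beta(f,\nu)_{p,p}$.

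Conversely, let the inequality hold with constant $C_*$, and take $D\ge2sp$. Use the construction of Section 6 with $\xi_0=0$ and $\lambda=2^{js}$. It gives a function $S\ge0$ with $S\ge1$ near $0$ and $\Omega_\beta(S,\nu)_{p,p}\lesssim2^{js}|\Lambda|^{-1/p}$. Hence $N_j<\infty$, and we may take $\Lambda=\Gamma_j$.

Denote the resulting $S$ and $\rho$ by $S_j$ and $\rho^{(j)}$. By (6.1) and (6.4),
$$\|\Delta_h^\beta S_j\|_a\lesssim\rho^{(j)}(h)^sN_j^{-1/a}\qquad(a=1,\ 2p).$$

Fix a finite interval of indices, and group them according to the value of $\lfloor\log_2N_j\rfloor$. Let $J$ consist of the first index of each group. Then $\{N_j\}_{j\in J}$ is lacunary, and $\Sigma=\sum_{j\in J}w_j^{p'}$ is equivalent to the sum of $w_j^{p'}$ over the whole interval.

Put $f=\sum_{j\in J}w_j^{p'}S_j$. Then $\|f\|_\infty\ge\Sigma$. Applying Lemma 2.2(ii) in $L_p$ and integrating against $\nu$, we get
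$$\Omega_\beta(f,\nu)_{p,p}^p\lesssim\sum_{j\in J}w_j^{pp'}\,2^{jsp}N_j^{-1}=\Sigma .$$
Hence $\Sigma^{1/p'}\lesssim C_*$. Letting the interval exhaust $\mathbb Z$ gives $W\lesssim C_*$. ∎

For background on the harmonic analysis used in this paper, see [7].

## References

[1] J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.

[2] O. V. Besov, V. P. Il'in, S. M. Nikol'skii, *Integral Representations of Functions and Imbedding Theorems*, Winston, 1978–1979.

[3] C. de Boor, K. Höllig, S. Riemenschneider, *Box Splines*, Springer, 1993.

[4] J. Chaker, M. Kim, M. Weidner, The concentration-compactness principle for the nonlocal anisotropic $p$-Laplacian of mixed order, arXiv:2105.13612.

[5] K. L. Chung, W. H. J. Fuchs, On the distribution of values of sums of random variables, *Mem. Amer. Math. Soc.* 6 (1951).

[6] A. Cohen, W. Dahmen, I. Daubechies, R. DeVore, Harmonic analysis of the space BV, *Rev. Mat. Iberoamericana* 19 (2003), 235–263.

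[7] A. Deitmar, S. Echterhoff, *Principles of Harmonic Analysis*, Springer, 2009.

[8] Z. Ditzian, On the Marchaud-type inequality, *Proc. Amer. Math. Soc.* 103 (1988), 198–202.

[9] G. Foghem, Nonlocal Gagliardo–Nirenberg–Sobolev type inequality, arXiv:2105.07989.

[10] A. Gogatishvili, B. Opic, S. Tikhonov, W. Trebels, A unified approach to inequalities for $K$-functionals and moduli of smoothness, arXiv:2307.05124.

[11] G. H. Hardy, J. E. Littlewood, A convergence criterion for Fourier series, *Math. Z.* 28 (1928), 612–634.

[12] L. Hörmander, Estimates for translation invariant operators in $L^p$ spaces, *Acta Math.* 104 (1960), 93–140.

[13] B. Jawerth, Some observations on Besov and Lizorkin–Triebel spaces, *Math. Scand.* 40 (1977), 94–104.

[14] Yu. Kolomoitsev, S. Tikhonov, Hardy–Littlewood and Ulyanov inequalities, *Mem. Amer. Math. Soc.* 271 (2021); arXiv:1711.08163.

[15] V. I. Kolyada, On the relations between moduli of continuity in different metrics, *Trudy Mat. Inst. Steklov.* 181 (1988), 117–136.

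[16] L. Saloff-Coste, T. Zheng, Random walks and isoperimetric profiles under moment conditions, arXiv:1501.05929.

[17] T. Sanders, A Freiman-type theorem for locally compact abelian groups, *Ann. Inst. Fourier* 59 (2009), 1321–1335.

[18] B. Simonov, S. Tikhonov, Sharp Ul'yanov-type inequalities using fractional smoothness, *J. Approx. Theory* 162 (2010), 1654–1684.

[19] T. Tao, V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.

[20] W. Trebels, Inequalities for moduli of smoothness versus embeddings of function spaces, *Arch. Math.* 94 (2010), 155–164.

[21] P. L. Ul'yanov, The imbedding of certain function classes $H_p^\omega$, *Izv. Akad. Nauk SSSR Ser. Mat.* 32 (1968), 649–686.
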